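\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\diag{\mathop{\rm diag}}
\def\CT{\mathop{\rm CT}}

\begin{document}

\title{Enumeration of elliptic solutions to reductions of the matrix KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify and count the elliptic solutions to the matrix Gelfand-Dickey and
multicomponent AKNS hierarchies of any order and any matrix size $s$. Namely, for a very general
elliptic curve and a very general diagonal twist, the monodromy-free Lax operators with $N$ poles and
a prescribed generic symbol form a finite disjoint union of open parts of Jacobians of smooth curves.
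The number of Jacobians of each genus is given by an explicit product over the positive
roots of affine $gl_s$. This describes the Airault-McKean-Moser locus for the Boussinesq, nonlinear
Schr\"odinger, $n$-wave and matrix KdV equations.
\end{abstract}

\section{Introduction}

Airault, McKean and Moser \cite{AMM77} observed that poles of rational and elliptic solutions to the
KdV and Boussinesq equations move as Calogero-Moser particles confined to a certain algebraic locus.
For the KP equation the constraint disappears \cite{K80}. This correspondence was later extended to
the higher times \cite{Shiota94} and to the matrix KP equation, where the particles acquire spin
\cite{GH84,KBBT95}. Pashkov and Zabrodin \cite{PZ18} established it for rational solutions to the whole
matrix KP hierarchy, and the elliptic case was treated in \cite{PZ21}. In this picture the locus
consists of equilibria: a solution belongs to a reduction of the hierarchy when one of the higher flows
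leaves it fixed.

The correspondence does not tell us what these equilibria are, how many components they form, or what
the dimensions of the components are. For elliptic solutions to the scalar KdV equation, Treibich and
Verdier \cite{TV90} proved that there are finitely many spectral curves with a given number of poles,
and particular families were counted in \cite{T25,CWW26}. That theory rests on the hyperelliptic
involution. Beyond it, finite-gap elliptic operators have been characterized by the absence of monodromy
in the scalar and $2\times2$ AKNS cases \cite{GW96,GW98,ER11}, and matrix KdV solutions of arbitrarily high
genus have been constructed \cite{T16}. We know of no classification for operators of higher order or
with matrix coefficients.

The same equilibria appear in physics as vacua of ${\cal N}=1^*$ gauge theories \cite{DW96,Dorey99}.
The spin systems correspond to necklace quivers \cite{DHK02}. Semiclassical arguments attach
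combinatorial labels to the vacua \cite{DHK02,H03}, and the comparison with the
integrable system has been tested for small numbers of particles \cite{BT15,Bethe26}.

Here we solve the problem for all orders and all matrix sizes. Let $D=(2\pi i)^{-1}\partial_x$ and
$q=e^{2\pi i\tau}$, ${\rm Im}\,\tau>0$. We consider operators
\beq\label{L}
L=BD^r+u_1(x)D^{r-1}+\ldots+u_r(x)
\eeq
with meromorphic $s\times s$ coefficients such that
\beq\label{twist}
u_l(x+1)=u_l(x),\qquad u_l(x+\tau)=Mu_l(x)M^{-1},\qquad M=\diag(w_1,\ldots,w_s).
\eeq
The diagonal entries are thus elliptic and the off-diagonal ones are double-Bloch functions. The matrix
$B=\diag(b_1,\ldots,b_s)$ and the diagonal entries $c_\alpha$ of $u_1$ are constant. There are two types.
\begin{itemize}
\item Type I (matrix Gelfand-Dickey): $r\ge2$, $B=I$, $u_1$ is diagonal, and
$c_\alpha-c_\beta\notin r\ZZ$ for $\alpha\ne\beta$. We put $\rho=r-1$.
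\item Type II (AKNS, $n$-wave and their higher order versions): $r\ge1$ and the $b_\alpha$ are distinct
and non-zero. We put $\rho=r$.
\end{itemize}
We call $L$ \emph{monodromy-free} if for every $\lambda$ all solutions to $L\psi=\lambda\psi$ are
single-valued. In section 2 we attach two invariants to such an operator. The first is the
\emph{number of poles} $N$, which is the number of zeros of the tau-function in a period parallelogram.
The second is the \emph{symbol}: the $s$ polynomials $P_\alpha(k)$ of degree $r$ that express $\lambda$
through a large quasimomentum $k$. The symbol specifies which flow is stationary. It will be assumed
\emph{admissible}, an explicit genericity condition given in section 3.1.

Put $\varphi(Q)=1+yQ/(1-Q)^2$ and
\beq\label{Z}
Z_s(q,y)=\CT\ \prod_{n\ge1}\varphi(q^n)^{s(r-1)}\prod_{1\le\alpha<\beta\le s}\ \prod_{n\ge0}
\left[\varphi\Bigl(q^n\frac{w_\beta}{w_\alpha}\Bigr)\,
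\varphi\Bigl(q^{n+1}\frac{w_\alpha}{w_\beta}\Bigr)\right]^{\rho}.
\eeq
Each factor is expanded in powers of its argument, and $\CT$ is the constant term in the $w_\alpha$.
Define integers $n_s(N,g)$ by
\beq\label{log}
\sum_{s\ge1}\frac{X^s}{s!}\sum_{N,g\ge0}n_s(N,g)\,q^Ny^{g+s-1}
=\log\Bigl(1+\sum_{s\ge1}\frac{X^s}{s!}Z_s(q,y)\Bigr).
\eeq

\begin{theorem}\label{main}
Fix an admissible symbol of type I or II, and let $(\tau,w_1,\ldots,w_s)$ lie outside a certain
countable union of proper analytic subsets. Consider the monodromy-free operators with this symbol and $N$
poles which do not split into diagonal blocks, up to conjugation by constant diagonal matrices.
For every $N$ they form a finite disjoint union of dense Zariski open subsets of Jacobians of smooth connected curves.
Exactly $n_s(N,g)$ of these curves have genus $g$.
\end{theorem}

In section 2 we show that every monodromy-free operator comes from an algebraic spectral curve.
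In section 3 we count these curves by degenerating the elliptic curve, with the points $w_\alpha$ far apart.
Each curve then consists of $s$ copies of the $k$-plane joined by thin handles at the resonances of
the symbol. The opening of resonances into handles is familiar from Krichever's spectral theory
\cite{K89}. The $k$-plane with glued cuts, and the labels of the handles for $s=1$, appear in Hollowood's
paper \cite{H03}. The main point to be proved is that there are no other curves, in particular
none that escape to infinity in the limit. We prove this by a non-archimedean maximum principle.
Section 4 contains examples.

\section{Monodromy-free operators and spectral curves}

\subsection{The spectral curves}

Let $E=\CC^*/q^{\ZZ}$. For a map $\pi:\Gamma\to E$ let $\hat\Gamma=\Gamma\times_E\CC^*$. This is a $\ZZ$-covering
of $\Gamma$ with a function $w:\hat\Gamma\to\CC^*$ and a deck transformation $T$ such that $w\circ T=qw$. Given
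polynomials $P_\alpha=b_\alpha k^r+c_\alpha k^{r-1}+\ldots$, we extend the index $\alpha$ to all integers:
$$
w_j=q^mw_\alpha,\qquad P_j(k)=P_\alpha(k-m)\qquad\mbox{for}\quad j=\alpha+sm.
$$

A \emph{spectral curve} with symbol $(P_\alpha)$ is a smooth projective curve $\Gamma$, possibly disconnected,
with the following data.
\begin{enumerate}
\item Distinct points $p_1,\ldots,p_s$, at least one on each component, and a map $\pi:\Gamma\to E$ with
$\pi(p_\alpha)=w_\alpha$. For $j=\alpha+sm$ we denote by $p_j\in\hat\Gamma$ the lift of $p_\alpha$ at which $w=w_j$.
\item A meromorphic function $k$ on $\hat\Gamma$ with $k\circ T=k+1$, which has simple poles at the $p_j$ and
no other poles.
\item A function $\lambda$ on $\Gamma$, regular on $\Gamma^\circ=\Gamma\setminus\{p_\alpha\}$, such that
$\lambda=P_j(k)+O(1/k)$ at $p_j$.
\end{enumerate}
Spectral curves are counted up to isomorphisms preserving these data. The \emph{degree} of $\Gamma$ is
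$N=\deg\pi$, where a constant map has degree $0$.

Let $Y$ be the quotient of the group $\CC\times\CC^*$ by $(k,w)\mapsto(k+1,qw)$. We call $\Gamma$
\emph{embedded} if $(k,w,\lambda)$ is an injective immersion of $\Gamma^\circ$ into $Y\times\CC$.

\subsection{The Bloch solutions}

Let $L$ be monodromy-free. The operators $\psi(x)\mapsto\psi(x+1)$ and $\psi(x)\mapsto M^{-1}\psi(x+\tau)$
act on the solutions to $L\psi=\lambda\psi$ by commuting $rs\times rs$ matrices ${\sf A}(\lambda)$, ${\sf B}(\lambda)$,
which are entire in $\lambda$. We write their joint eigenvalues as
\beq\label{mult}
\bigl(e^{2\pi ik},\ e^{2\pi i\tau k}/w\bigr).
\eeq
This formula identifies $Y$ with $(\CC^*)^2$. The joint spectrum is therefore an analytic curve
$\Sigma\subset Y\times\CC$.

\begin{proposition}\label{picard}
For any $\tau$ and $M$, the normalization of $\Sigma$ is $\Gamma^\circ$ for a spectral curve $\Gamma$.
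\end{proposition}

We call the symbol and the degree of $\Gamma$ the symbol and the number of poles of $L$.
As in \cite{GW96}, the idea of the proof is to use both periods at once.

\begin{proof}
Choose $x_0$ so that $[x_0,x_0+1]$ and $[x_0,x_0+\tau]$ avoid the poles, and put $\mu=\lambda^{1/r}$. All estimates
refer to $\lambda\to\infty$ and are uniform in $\arg\lambda$.

Write $L\psi=\lambda\psi$ as a first order system for $(\psi,\mu^{-1}D\psi,\ldots,\mu^{1-r}D^{r-1}\psi)$. Up to
$O(1/\mu)$, its matrix is a sum of two terms. The first is the constant matrix belonging to
$BD^r+\diag(c_\alpha)D^{r-1}$. Its eigenvalues $k_1,\ldots,k_{rs}$ are the roots of
$b_\alpha k^r+c_\alpha k^{r-1}=\lambda$, $\alpha=\alpha(i)$. It is diagonalized by a matrix which commutes with $M$
and is bounded together with its inverse. The second term is bounded and comes from the off-diagonal part of $u_1$.
It is absent for type I. For type II all differences $k_i-k_{i'}$ are of order $\mu$, so it is removed by a gauge
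transformation $I+O(1/\mu)$. We arrive at
\beq\label{sys}
DV=\bigl(\diag(k_i)+O(1/\mu)\bigr)V.
\eeq
On a straight segment (\ref{sys}) has a fundamental matrix $(I+O(1/\mu))\diag(e^{2\pi ik_ix})$. This is Levinson's
lemma \cite[Ch.~3]{CL55}: in the integral equation for each entry, integrate from the endpoint for which the exponential
kernel is bounded by $1$. Hence
$$
{\sf A}=(I+O(1/\mu))\,{\sf A}_0\,(I+O(1/\mu)),\qquad {\sf B}=(I+O(1/\mu))\,{\sf B}_0\,(I+O(1/\mu)),
$$
where ${\sf A}_0$, ${\sf B}_0$ are diagonal with joint eigenvalues $\eta_i=(k_i,w_{\alpha(i)})\in Y$.

The differences of the $\eta_i$ stay outside a fixed neighbourhood of the unit of $Y$. Indeed, otherwise $k_i-k_{i'}$
is close to an integer $n$ and $w_{\alpha(i)}/w_{\alpha(i')}$ is close to $q^n$. Then $n$ is bounded. This is
possible only for type I, with $k_i-k_{i'}\to(c_{\alpha(i')}-c_{\alpha(i)})/r$, which is not an integer.

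Let $V$ be a joint eigenvector with $\max|V_i|=1$ and ${\sf A}V=aV$. Then
${\sf A}_0(V+O(1/\mu))=a(V+O(1/\mu))$, and similarly for ${\sf B}$. Compare the components of these equations and
use the separation of the $\eta_i$. We find an index $i$ such that the joint eigenvalue is within $O(1/\mu)$ of $\eta_i$
and $V_{i'}=O(1/\mu)$ for $i'\ne i$.

Suppose that two joint eigenvalues, counted with multiplicity, belong to the same $i$. Then there is a vector $V'$ with
$V'_i=0$, $\max|V'_{i'}|=1$ and ${\sf A}V'=a'V'+cV$, and with a similar equation for ${\sf B}$.
The $i$th component gives $c=O(a'/\mu)$. The largest component of $V'$ then shows that the second eigenvalue is
close to some $\eta_{i'}$ with $i'\neq i$, a contradiction.

So for large $\lambda$ there is exactly one simple joint eigenvalue near each $\eta_i$. The $r$ branches with the same
$\alpha$ form a punctured disc, which we complete by a point $p_\alpha$. On it $k=k_i+O(1/\mu)$ has a simple pole
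and $w=w_\alpha+O(1/\mu)$. Every component of the resulting compact curve covers the $\lambda$-line and so contains
some $p_\alpha$.
\end{proof}

The argument applies to all base points $x$ near $x_0$. Integrating the $i$th line of (\ref{sys}), we find that near
$p_\beta$ the Bloch solution, normalized by $\psi_\beta(x_0)=1$, satisfies
\beq\label{asymp}
D^l\psi_\alpha(x)=k^l\bigl(\delta_{\alpha\beta}+O(1/k)\bigr)e^{2\pi ik(x-x_0)},\qquad 0\le l<r.
\eeq

\subsection{The Baker-Akhiezer functions}

We use Krichever's construction \cite{K77,D85,KBBT95} in the following form. Put $\Delta=\sum p_\alpha$. Let $F$ be a line
bundle on $\Gamma$, trivialized at the $p_\alpha$, such that $F(-\Delta)$ has no cohomology. Then there are unique sections
$\psi_1(x),\ldots,\psi_s(x)$ of $F$ over $\Gamma^\circ$ with the asymptotics (\ref{asymp}) for $l=0$. They are meromorphic in $x$.
Their poles lie at the zeros of the tau-function, that is, where the linear $x$-flow on the Jacobian carries $F(-\Delta)$
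into the theta divisor. There is a unique operator (\ref{L}) with $L\psi=\lambda\psi$, and
$u_1=\diag(c_\alpha)+[\xi,B]$ for some matrix $\xi(x)$.

\begin{proposition}\label{BA}
Let $\Gamma$ be a connected embedded spectral curve of genus $g$ and degree $N$. The monodromy-free operators with spectral
curve $\Gamma$, up to constant diagonal conjugation, are in bijection with the points of ${\rm Pic}^{g-1}(\Gamma)$ whose
$x$-orbit does not lie in the theta divisor. Their tau-functions have $N$ zeros in a period parallelogram.
For a disconnected embedded curve the operators are direct sums over the components.
\end{proposition}

\begin{proof}
The two functions (\ref{mult}) are single-valued and invertible on $\Gamma^\circ$. By uniqueness, the Baker-Akhiezer function is
a Bloch solution with these multipliers, so $L$ satisfies (\ref{twist}). For generic $\lambda$ its values at the $rs$ points over
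$\lambda$ span all solutions. By continuity $L$ is monodromy-free for all $\lambda$, and its spectral curve is $\Gamma$.

Conversely, let $L$ have spectral curve $\Gamma$. Since $\Gamma$ is embedded, $\Sigma=\Gamma^\circ$. The linear functionals on the
solutions form a free sheaf of rank $rs$ on the $\lambda$-plane, with basis $\phi_{l\alpha}=D^l\psi_\alpha(x_0)$, $0\le l<r$.
The action of ${\sf A}$, ${\sf B}$ makes it a torsion-free sheaf of rank one on $\Sigma$, hence a line bundle $F$. Extend $F$ to
$p_\beta$ with the generator $\phi_{0\beta}$. By (\ref{asymp}), the $\phi_{l\alpha}$ form a basis of $\lambda_*F((r-1)\Delta)$ at
infinity as well. Therefore $\lambda_*F(-\Delta)\cong\OO(-1)^{rs}$, which has no cohomology. By (\ref{asymp}) again, the Bloch
solution is the Baker-Akhiezer function of $F$.

The two constructions are mutually inverse. A change of the trivializations conjugates $L$ by a diagonal matrix, and a change of $x_0$
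moves $F$ along the $x$-flow. On a disconnected curve $\psi_\alpha$ vanishes on the components that do not contain $p_\alpha$.

Finally, the periods $1$ and $\tau$ of the flow are the classes in $H^1(\Gamma,\ZZ)$ of $dk$ and
$\tau\,dk-(2\pi i)^{-1}d\log w$. Up to sign these are the pullbacks of a basis of $H^1(E,\ZZ)$. Their intersection number is thus $\pm N$,
and its absolute value is the degree of the theta divisor on the orbit $\CC/(\ZZ+\tau\ZZ)$.
\end{proof}

\section{Enumeration of the spectral curves}

\subsection{Admissible symbols and diagrams}

A symbol of type I or II is \emph{admissible} if the graphs $\lambda=P_j(k)$, $j\in\ZZ$, meet transversally and no three
of them have a common point. This excludes countably many proper algebraic subsets of the space of symbols. To see that they are
proper, take $P_\alpha=(k+c_\alpha/r)^r$ with real $c_\alpha$ for type I. Two graphs then meet in $r-1$ distinct points, and three
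cannot meet because a line intersects a circle at most twice. For type II take $P_\alpha=b_\alpha k^r+d_\alpha$ with very general $d_\alpha$.

A \emph{crossing} is a triple $(j,j',a^0)$ with $j<j'$ and $P_j(a^0)=P_{j'}(a^0)$, taken modulo the shift
$(j,j',a^0)\mapsto(j+s,j'+s,a^0+1)$. For given $j<j'$ there are $r-1$ crossings if $j\equiv j'$ mod $s$, and $\rho$ crossings otherwise.
To a crossing we attach the monomial
$$
Q=w_{j'}/w_j=q_jq_{j+1}\cdots q_{j'-1},\qquad q_l=w_{l+1}/w_l=q_{l+s},\qquad q_1\cdots q_s=q.
$$
These monomials correspond to the positive roots of affine $gl_s$.

A \emph{diagram} of degree $N$ is a finite set $I$ of crossings with integer weights $m_i\ge1$ such that
\beq\label{bal}
\prod_{i\in I}Q_i^{m_i}=q^N
\eeq
as monomials in $q_1,\ldots,q_s$. We view it as an oriented graph with vertex set $\ZZ/s\ZZ$ and edges $j\to j'$.
Condition (\ref{bal}) holds for some $N$ exactly when the incoming and outgoing weights are equal at each vertex.
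Since $\varphi(Q)=1+y\sum_{m\ge1}mQ^m$, we have
\beq\label{sum}
Z_s(q,y)=\sum_{\rm diagrams}q^Ny^{|I|}\prod_{i\in I}m_i.
\eeq
By the exponential formula, $n_s(N,g)$ is the sum of $\prod m_i$ over the connected diagrams of degree $N$ with $g+s-1$ edges.

In view of Propositions \ref{picard} and \ref{BA}, Theorem \ref{main} follows from the next statement.

\begin{theorem}\label{curves}
Fix an admissible symbol. For $(\tau,w_\alpha)$ outside a countable union of proper analytic subsets, every spectral curve with this symbol
is embedded, and there are exactly $n_s(N,g)$ connected ones of degree $N$ and genus $g$.
\end{theorem}

\subsection{Passing to the Tate curve}

Let $K=\CC((z^{\mathbb R}))$ be the field of Hahn series, with $|z^\ell|=e^{-\ell}$. It is algebraically closed and spherically complete.
It has residue field $\CC$ and the cardinality of the continuum. Choose positive numbers $\ell_0,\ldots,\ell_s$, linearly independent over
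$\mathbb Q$, and define $q,w_\alpha\in K$ by
\beq\label{pt}
\bigl(w_1,\ w_2/w_1,\ \ldots,\ w_s/w_{s-1},\ q/w_s\bigr)=\bigl(z^{\ell_0},\ldots,z^{\ell_s}\bigr).
\eeq
Then $|w_j|$ is strictly decreasing in $j\in\ZZ$. The definitions of section 2.1 make sense over $K$, with $E=K^*/q^\ZZ$ the Tate curve.

\begin{lemma}
It is enough to prove the conclusion of Theorem \ref{curves} over $K$, for the parameters (\ref{pt}).
\end{lemma}

\begin{proof}
Put
$$
\theta(w)=\prod_{n\ge0}(1-q^nw)(1-q^{n+1}/w),\quad \zeta(w)=\frac{w\theta'(w)}{\theta(w)},\quad
\wp(w)=-w\zeta'(w)=\sum_{n\in\ZZ}\frac{q^nw}{(1-q^nw)^2}.
$$
Over both fields, $\wp$ and $w\wp'$ identify $E$ with a cubic whose coefficients are polynomials in the Eisenstein series
$E_2,E_4,E_6$, and $dw/w$ is its standard differential. Since $\zeta(qw)=\zeta(w)-1$, the function $k+\zeta(w)$ is rational on $\Gamma$.
Written in terms of this function, the definitions of a spectral curve and of an embedded one are algebraic. They involve only the cubic and the
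expansions of $\zeta$ in the local parameter $\log w$ at $1$ and at the $w_\alpha$. So they depend only on the coefficients of the symbol and on
\beq\label{par}
E_2,\ E_4,\ E_6,\qquad \zeta(w_\alpha),\ \wp(w_\alpha),\ w_\alpha\wp'(w_\alpha).
\eeq

Let $K_0\subset\CC$ be the countable field generated by the coefficients of the symbol. Outside a countable union of proper analytic subsets,
the complex numbers (\ref{par}) satisfy only those polynomial relations over $K_0$ that hold identically. The same is true of their values at
(\ref{pt}). Indeed, the functions (\ref{par}) are power series in the $s+1$ variables on the left of (\ref{pt}), and no non-zero power series vanishes at that point.
Hence there is a $K_0$-isomorphism between the two fields generated by these values. It extends to an isomorphism of abstract fields $\CC\to K$, since both are
algebraically closed and of the same uncountable cardinality. This isomorphism gives a bijection of spectral curves, which preserves degree, genus,
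connectedness and embeddedness.
\end{proof}

From now on all curves are Berkovich analytic curves over $K$. We use the following standard facts \cite{B90,BPR13,FP04}.
\begin{itemize}
\item[(a)] A non-classical point $x$ has a residue curve over $\CC$, whose points are the directions at $x$. If $|f(x)|=1$, the reduction of $f$ is a non-zero
rational function on this curve. Its order at a point is the slope of $-\log|f|$ in the corresponding direction. In particular, the modulus of an analytic function
is constant near a local maximum.
\item[(b)] An invertible function on an open annulus with coordinate $u$ has the form $Cu^m\exp f$ with $|f|<1$. On an open disc the same holds with $m=0$.
\item[(c)] The degree of a finite map onto an open disc is the sum of its degrees at the ends. A finite map of degree one between smooth curves is an isomorphism.
\end{itemize}

\subsection{The sheets}

Let $\Gamma$ be a spectral curve over $K$. Call a number $R\ge1$ \emph{good} if the subset $\{|k|>R\}$ of $\hat\Gamma$ is a disjoint union of discs $D_j\ni p_j$, each
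mapped by $k$ isomorphically onto $\{R<|k|\le\infty\}$. The function $\max(|k|,1)$ is $T$-invariant and $\Gamma$ is compact, so all large $R$ are good.
The infimum of the good numbers is again good. Denote it by $R$ and choose $\sigma\in K$ with $|\sigma|=R$, taking $\sigma=1$ if $R=1$.

Let $x_j$ be the boundary point of $D_j$. By (b), $|w|=|w_j|$ on $D_j$ and hence at $x_j$. Therefore \emph{the points $x_j$ are distinct}. The reduction $\kappa$ of $k/\sigma$
at $x_j$ thus has a single simple pole, in the direction of $D_j$. So the residue curve at $x_j$ is the projective line with coordinate $\kappa$.
Put $\Omega=\{|k|\le R\}\subset\hat\Gamma$.

\begin{lemma}\label{max}
Let $f$ be meromorphic on $\hat\Gamma$ and regular away from the $p_j$, with $f=G_j(k)+O(1/k)$ at $p_j$ for polynomials $G_j$. Suppose that, for some $C>0$, we have
$|f\circ T-f|\le C$ on $\Omega$ and $|G_j(k)|\le C$ for $|k|\le R$. Then $|f|\le C$ on $\Omega$, and $|f-G_j(k)|<C$ at $x_j$.
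\end{lemma}

\begin{proof}
The function $\max(|f|,C)$ is $T$-invariant on $\Omega$, so it attains a maximum $C'$. Put $\varepsilon_j=f-G_j(k)$. We claim that $|\varepsilon_j(x_j)|<C'$.
Otherwise $\varepsilon_j$, suitably scaled, has a non-zero reduction at $x_j$. This reduction has no pole at finite $\kappa$, because $|\varepsilon_j|\le C'$ on $\Omega$.
It vanishes at $\kappa=\infty$, because $\varepsilon_j$ is analytic on $D_j$ and vanishes at $p_j$. This is impossible.

If $C'>C$, it follows that the maximum is not attained at any $x_j$. By (a), the subset of $\Omega$ where $|f|=C'$ is then open and closed in $\hat\Gamma$.
This is impossible, since every component of $\hat\Gamma$ contains some $p_j$. So $C'=C$.
\end{proof}

Call the connected components of $\Omega\setminus\{x_j\}_{j\in\ZZ}$ \emph{pieces}. The \emph{ends} of a piece are the directions at the points $x_j$ that lead into it.
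Every piece has at least one end. We need two observations.

First, let $|f|\le1$ on $\Omega$, and let $a\in\CC$ be the value of the reduction of $f$ at one end of a piece $U$. Then $|f-a|<1$ on all of $U$, since by (a) the set where
$|f-a|=1$ is open and closed in $U$. So \emph{the reductions of $f$ take the same value at all ends of $U$}. In particular, all ends of $U$ have the same coordinate $\kappa=a$,
and $U$ has at most one end at each $x_j$.

Second, a piece with finitely many ends is not invariant under any non-trivial power of $T$. It therefore projects isomorphically into $\Gamma$ and is relatively compact.
Then $k$ maps it properly onto the disc $|k/\sigma-a|<1$. By (c), the degree of this map is the number of ends. In particular, a piece with one end is mapped isomorphically.

\begin{lemma}\label{R1}
$R=1$.
\end{lemma}

\begin{proof}
Suppose that $R>1$. We show that a piece $U$ with $a\neq0$ has only one end.

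For type I apply Lemma \ref{max} to $f=\lambda-k^r$ with $C=R^{r-1}$. This is allowed because $f\circ T-f=k^r-(k+1)^r$ and $P_j-k^r$ have degree at most $r-1$
and complex coefficients. The reduction of $f/\sigma^{r-1}$ at $x_j$ is $c_j\kappa^{r-1}$, where $c_{\alpha+sm}=c_\alpha-rm$. The numbers $c_ja^{r-1}$, $j\in\ZZ$, are distinct.
So $U$ has one end.

For type II apply Lemma \ref{max} to $f=\lambda$ with $C=R^r$. The reduction of $\lambda/\sigma^r$ at $x_{\alpha+sm}$ is $b_\alpha\kappa^r$. So all ends of $U$ belong to the same $\alpha$.
Since $R>1$, the shift $T$ preserves $\kappa$, and the image $\bar U$ of $U$ in $\Gamma$ has a single end. The function $b_\alpha\kappa^r$ is unramified at $a$. By (c), $\lambda$ maps $\bar U$
isomorphically onto a disc. A disc is simply connected, so $U\cong\bar U$ has one end.

In both cases $\{|k|\ge R\}$ is now a disjoint union of sets, one for each $j$, that are mapped isomorphically by $k$. The same is true of thin annuli at the remaining directions $\kappa=0$,
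because $k$ has degree one at $x_j$. On the complement of these sets and annuli, which is compact modulo $T$, we have $\max(|k|,1)<R$. Hence some smaller number is good,
a contradiction.
\end{proof}

We define the \emph{sheet} $S_j$ as the union of $D_j$, the point $x_j$ and the one-ended pieces at $x_j$. By (b), $|w|=|w_j|$ on $S_j$.

\subsection{The handles}

By Lemmas \ref{max} and \ref{R1}, $|\lambda|\le1$ on $\Omega$ and the reduction of $\lambda$ at $x_j$ is $P_j(\kappa)$. If a piece has ends at several points $x_j$, with $\kappa=a^0$,
then the values $P_j(a^0)$ coincide. By admissibility there are at most two ends. A piece $U$ with two ends, at $x_j$ and $x_{j'}$ with $j<j'$, will be called a \emph{handle}.
It determines a crossing $(j,j',a^0)$.

The handle is a double cover of the disc $|k-a^0|<1$. Let $\lambda^\pm$ be the two values of $\lambda$ over a point $k$. The function $(\lambda^+-\lambda^-)^2$ is analytic on the disc.
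Near the boundary its modulus is $|k-a^0|^2$, because $a^0$ is a simple root of $P_j-P_{j'}$. So it has exactly two zeros. They are distinct: otherwise the function would be a square, by (b),
and $U$ would be disconnected. Writing the zeros as $a\pm2\sqrt t$, we obtain
\beq\label{handle}
U=\{|t|<|u|<1\},\qquad k=a+u+t/u,\qquad |a-a^0|<1,\quad 0<|t|<1.
\eeq
We choose $u$ so that $|u|\to1$ at $x_j$. Since the zeros are simple, $(k,\lambda)$ embeds $U$ into the plane.

By (b), $|w|=|w_j||u|^m$ on $U$ for an integer $m$. At the other end this gives $|t|^m=|w_{j'}/w_j|<1$, so $m\ge1$. The reduction of $w/w_j$ at $x_j$ has a zero of order $m$ at each handle going
to a larger index and a pole of order $m$ at each handle coming from a smaller index. It has no other zeros or poles. Hence there are finitely many handles at $x_j$, and their weights $m$ are balanced.

Thus \emph{the handles of $\Gamma$ form a diagram}. Counting the preimages of a point $w$ with $|w_{l+1}|<|w|<|w_l|$, we see that its degree is $\deg\pi$. The curve $\Gamma$ is a Mumford curve with this graph as a skeleton.
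It is connected exactly when the graph is, and then its genus is $|I|-s+1$.

Moreover, \emph{$\Gamma$ is embedded}. Indeed, $k$ is a coordinate on each sheet, and $|w|$ distinguishes different sheets. On a handle $(k,\lambda)$ is an embedding. Finally, suppose that a point has the same $(k,\lambda)$ as a point
of the handle $(j,j',a^0)$. Then it lies in a piece with an end at $\kappa=a^0$ on $x_j$ or $x_{j'}$, since no third graph passes through the crossing. That piece is the same handle.

\subsection{Equations for the handles}

It remains to show that each diagram arises from exactly $\prod m_i$ spectral curves.

Fix a diagram and parameters $(a_i,t_i)_{i\in I}$ as in (\ref{handle}). The $T^n$-translate of the $i$th handle is given the parameters $(a_i+n,t_i)$. Take a $k$-sphere for each $j\in\ZZ$, remove the discs
$|k-a|\le|t|^{1/2}$ for the handles at $j$, and glue in the annuli (\ref{handle}). We obtain a curve $\hat\Gamma$ with a function $k$. Its quotient by $T$ is smooth and proper, hence projective.
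By the previous section, every spectral curve with this diagram is of this form. The parameters are determined by the curve, since $a_i\pm2\sqrt{t_i}$ are the branch values of $k$.
We have to find those $(a_i,t_i)$ for which $\lambda$ and $w$ exist.

Let $e$ run over the ends of the handles of $\hat\Gamma$. We write $j(e)$ for the sheet of $e$, $\bar e$ for the opposite end, and $a_e,t_e$ for the parameters of the handle. Let $u_e$ be the one of the coordinates $u$, $t/u$ whose
modulus tends to $1$ at $e$. Then
$$
u_eu_{\bar e}=t_e,\qquad k=a_e+u_e+u_{\bar e},\qquad
u_e=\frac{k-a_e}{2}\Bigl(1+\sqrt{1-4t_e/(k-a_e)^2}\,\Bigr).
$$
The last formula extends $u_e$ to the sheet $S_{j(e)}$, and to the discs $|k-a_{e'}|<1$ of the other ends $e'$ on this sheet. On those discs $|u_e|=1$, because different ends on one sheet have different $a^0$.

Let ${\cal R}$ be the ring of formal power series over $\CC$ in the variables $a_i-a_i^0$ and $t_i$. Its elements converge at our values of the parameters and have modulus at most $1$.

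\begin{lemma}\label{glue}
Let $h_e(k)$ be a $T$-invariant family of power series in $k-a_e$ with coefficients in $\cal R$. There is a unique $T$-invariant family of analytic functions $\varepsilon_j$ on $S_j$, vanishing at $p_j$, with the following property:
on each handle, $h_e+\varepsilon_{j(e)}$ and $h_{\bar e}+\varepsilon_{j(\bar e)}$ continue analytically and differ by a constant $\delta_e$. This constant is given by a series in $\cal R$, and
$$
\delta_e\equiv h_e(a_e)-h_{\bar e}(a_e)\quad\mbox{modulo the ideal generated by the $t_i$.}
$$
If all $h_e(a_e)$ vanish, then the $\varepsilon_j$ and the continued functions have modulus less than $1$.
\end{lemma}

\begin{proof}
By the Mittag-Leffler decomposition, $\varepsilon_j=\sum_{j(e)=j}\sum_{n\ge1}A_{e,n}u_e^{-n}$ with $A_{e,n}\to0$. Near the end $e$ we have
$$
h_e+\varepsilon_{j(e)}=f_e(k)+\sum_{n\ge1}A_{e,n}t_e^{-n}u_{\bar e}^n .
$$
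Here $f_e$ is the sum of $h_e$ and the terms coming from the other ends on the sheet. It is analytic for $|k-a_e|<1$. Substituting $k=a_e+u_e+u_{\bar e}$, write
$f_e=f_{e,0}+\sum_{n\ge1}f_{e,n}(u_e^n+u_{\bar e}^n)$. Comparison of the Laurent coefficients at the two ends gives
\beq\label{contr}
A_{e,n}=t_e^n\,(f_{\bar e,n}-f_{e,n}),\qquad \delta_e=f_{e,0}-f_{\bar e,0}.
\eeq
The $f_{e,n}$ are affine functions of $A$, with coefficients in $\cal R$. So the right hand side of the first equation is a contraction in the supremum norm, with ratio at most $\max|t_i|$. Its unique fixed point is obtained by iteration,
which shows that $A_{e,n}\in t_e^n{\cal R}$. Then $|A_{e,n}u_e^{-n}|\le|u_{\bar e}|^n$, so the series converge on the whole handle. The remaining assertions follow from this bound and (\ref{contr}).
\end{proof}

\emph{The function $\lambda$.} On $S_j$ it must have the form $P_j(k)+\varepsilon_j$. Apply Lemma \ref{glue} with $h_e=P_{j(e)}$. We find that $\lambda$ is unique, and that it exists if and only if all $\delta_e$ vanish. These are equations
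\beq\label{eq1}
\Phi_i(a,t)=0,\qquad \Phi_i\in{\cal R},\qquad \Phi_i(a,0)=P_j(a_i)-P_{j'}(a_i),
\eeq
where $(j,j',a_i^0)$ is the $i$th crossing.

\emph{The function $w$.} Put $m_e=m_i$ at the end of the $i$th handle with the smaller index, and $m_e=-m_i$ at the other end. The $m_e$ on each sheet sum to zero, so $\prod_{j(e)=j}u_e^{m_e}$ equals $1$ at $p_j$.
The reduction of this product coincides with that of $w/w_j$. So on $S_j$ we must have
$$
w=w_j\prod_{j(e)=j}u_e^{m_e}\,\exp\varepsilon_j,\qquad |\varepsilon_j|<1,\quad \varepsilon_j(p_j)=0.
$$
Near the end $e$ this reads $w=w_{j(e)}C_e\,u_e^{m_e}\exp(h_e+\varepsilon_{j(e)})$, where
$$
C_e=\prod_{e'}u_{e'}(a_e)^{m_{e'}},\qquad h_e=\sum_{e'}m_{e'}\log\frac{u_{e'}(k)}{u_{e'}(a_e)},
$$
and $e'$ runs over the other ends on the sheet. The series $C_e$ is invertible in $\cal R$, and $h_e(a_e)=0$. By (b), if $w$ exists then the $\varepsilon_j$ are those of Lemma \ref{glue}. With these $\varepsilon_j$, the two expressions for $w$ on a handle
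agree if and only if
\beq\label{eq2}
t_i^{m_i}\,U_i(a,t)=Q_i,\qquad U_i=C_eC_{\bar e}^{-1}\exp\delta_e\in{\cal R}^\times,
\eeq
where $e$ is the end with $m_e>0$. The resulting function is invertible and satisfies $w\circ T=qw$, so it defines the map $\pi$.

The spectral curves with the given diagram are therefore in bijection with the solutions to (\ref{eq1}), (\ref{eq2}). Choose roots $U_i^{1/m_i}\in{\cal R}$. Since $a_i^0$ is a simple root of $P_j-P_{j'}$, the map
$$
(a_i-a_i^0,\ t_i)\mapsto(\Phi_i,\ \tilde t_i),\qquad \tilde t_i=t_iU_i^{1/m_i},
$$
is an invertible formal change of variables. It is thus a bijection of the open unit polydisc over $K$. In the new variables the equations are $\Phi_i=0$ and $\tilde t_i^{\,m_i}=Q_i$. As $0<|Q_i|<1$, they have exactly $\prod m_i$ solutions,
and all $t_i$ are non-zero. Together with (\ref{sum}) and section 3.4, this proves Theorem \ref{curves} and hence Theorem \ref{main}. \qed

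\section{Examples}

Put $y=2-\xi-\xi^{-1}$, so that $\varphi(Q)=(1-\xi Q)(1-Q/\xi)/(1-Q)^2$. Let $A=\prod_{n\ge1}\varphi(q^n)$ be MacMahon's generating function for generalized divisor sums \cite{AR13}. Comparing zeros and poles in $w$, we get
$$
\prod_{n\ge0}\varphi(q^nw)\varphi(q^{n+1}/w)=\frac{\theta(\xi w)\theta(w/\xi)}{\theta(w)^2}=yA^2\bigl(\wp(w)-\wp(\xi)\bigr).
$$
Therefore
\beq\label{closed}
Z_s=A^{s(r-1)}\,\CT\prod_{\alpha<\beta}\Bigl[yA^2\bigl(\wp(w_\beta/w_\alpha)-\wp(\xi)\bigr)\Bigr]^\rho .
\eeq
For $|q|<|w|<1$ the function $\wp(w)$ has zero constant term. So the series $\sum n_s(N,g)q^Ny^{g+s-1}$ is
\begin{itemize}
\item $A^2$ for the Boussinesq equation ($s=1$, $r=3$);
\item $-yA^2\wp(\xi)-1$ for the nonlinear Schr\"odinger (NLS) equation ($s=2$, $r=1$);
\item $-yA^4\wp(\xi)-A^2$ for the $2\times2$ matrix KdV equation ($s=2$, $r=2$, type I).
\end{itemize}
The first numbers of spectral curves, listed for $g=1,2,3$, are as follows.
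\begin{center}
\begin{tabular}{c|l|l|l}
$N$ & Boussinesq & NLS & matrix KdV\\ \hline
1 & 2 & 1 & 1\\
2 & 6, 1 & 6 & 6, 2\\
3 & 8, 8 & 12, 4 & 12, 22, 1\\
4 & 14, 23, 2 & 28, 16, 1 & 28, 84, 23
\end{tabular}
\end{center}

The diagrams also decide which genera occur. For the Boussinesq equation there are two crossings with $Q=q^n$ for each $n\ge1$. Taking the $g$ smallest ones and raising the weight of the first, we see that a genus $g\ge1$ occurs if and only if
$N\ge\lfloor(g+1)^2/4\rfloor$.

For the NLS equation the crossings have $Q=q^nq_1$ and $Q=q^nq_2$, $n\ge0$. With $a$ crossings of the first kind and $b$ of the second, the smallest degree is $\max(a,b)+\binom a2+\binom b2$. All larger degrees are obtained by raising the weights of $q_1$ and $q_2$.
Since $a+b=g+1$, a genus $g\ge1$ occurs if and only if $4N\ge(g+1)^2$.

For $g=1$ and $s\ge2$ a connected diagram is a cycle through all $s$ vertices, with a common weight $m$ and with $\prod Q_i=q^n$, where $mn=N$. There are $\rho^sn^{s-1}$ such cycles, so
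$$
n_s(N,1)=\rho^sN^{s-1}\sum_{m|N}m.
$$
For the matrix KdV equation this is the number of massive vacua of the necklace quiver theory found in \cite{DHK02}.

Some genericity of the twist is necessary. For $M=I$, $B=\diag(1,-1)$, $r=1$ and a constant off-diagonal $u_1$, one obtains the one-parameter family of curves $\lambda^2=k^2+\det(Bu_1)$, all with the same admissible symbol and with $N=0$.
The enumeration for such special twists remains open, as does the case of a non-scalar matrix $B$ with repeated eigenvalues.

\end{document}
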